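# Quadratic and cubic integrals of motion for identical particles on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the translation-invariant systems of $N\ge3$ identical particles on a line that have a quadratic integral, with no symmetry required of the integral. Non-symmetric integrals occur only for hyperradial potentials and for two four-body families, one of which is missing from the earlier classification. This also determines the orthogonally separable systems. For $N\ge 9$ we show that a symmetric cubic integral with position-dependent leading part singles out the rational Calogero–Moser model.

## 1 Introduction

Braden [1] characterized the Calogero–Moser model by one permutation-invariant cubic integral whose leading coefficients are constant. Brihaye, Gonera, Kosiński, Maślanka and Giller [2] treated quadratic integrals, and in [3] their quantum versions. They found that the potential is a homogeneous function of degree $-2$ plus a function of the hyperradius.

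Both results restrict the integral. The hypotheses stated in [2] require only the Hamiltonian to be symmetric, but the ansatz used there is symmetric as well. Averaging over permutations does not justify this, since the average may be trivial.

We remove this restriction for every $N\ge3$. The list of potentials in [2] turns out to be complete for $N\ne4$ and incomplete for $N=4$, and we find all potentials with non-symmetric integrals. We then remove Braden's restriction for meromorphic potentials and $N\ge9$.

Inverse-square members of the four-body families below are known, both as one-particle systems in $\mathbb R^3$ [4] and as four-body models [5, 6]. Our contribution is the proof that the list is exhaustive.

## 2 Quadratic integrals of motion

Let $N\ge3$ and assume that

(i) $H=\frac12\sum p_i^2+V(q)$;

(ii) $H$ commutes with $P=\sum p_i$;

(iii) $V$ is $S_N$-invariant.

Put $Q=\sum q_i$, $x_i=q_i-Q/N$ and $X=\rho^2=\sum x_i^2$. Then $V$ is a function on $E=\{\sum x_i=0\}$. We take it to be meromorphic on $E\setminus\{0\}$, that is, locally a quotient of real-analytic functions. Integrals need only be defined over some ball. For $N=4$ we use the orthonormal coordinates
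$$y_1=\tfrac12(q_1+q_2-q_3-q_4),\quad y_2=\tfrac12(q_1-q_2+q_3-q_4),\quad y_3=\tfrac12(q_1-q_2-q_3+q_4).$$
The group $S_4$ acts on them by permutations and even sign changes.

**Theorem 1.** *There is a quadratic integral whose leading part is not $S_N$-invariant if and only if one of the following holds:*

(a) $V=U(\rho)$;

(b) $N=4$ *and* $V=f(y_1)+f(y_2)+f(y_3)$ *with $f$ even*;

(c) $N=4$ *and* $V=U(\rho)+g\,(y_1^{-2}+y_2^{-2}+y_3^{-2})$.

Such integrals do exist. In (a) take $P$ times any angular momentum in $E$. In (b) take $p_{y_1}^2+2f(y_1)$. In (c) take $(y_1p_{y_2}-y_2p_{y_1})^2+2g(y_1^2+y_2^2)(y_1^{-2}+y_2^{-2})$.

Combining Theorem 1 with the result of [2] for invariant integrals gives the full classification.

**Corollary 2.** *A quadratic integral independent of $H$ and $P$ exists if and only if either $V=\tilde V+U(\rho)$ with $\tilde V$ homogeneous of degree $-2$, or $V$ is of type* (b). *Outside* (a)–(c), *the integrals listed in* [2] *are the only additional ones.*

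For example, $V=y_1^4+y_2^4+y_3^4$ satisfies all the stated hypotheses of [2] but is not of the form $\tilde V+U$.

The proof of necessity occupies this section and the next. We start with three observations.

**a) Compatible tensors.** By time reversal, the even and odd parts of an integral are conserved separately. A linear integral not proportional to $P$ gives a non-invariant quadratic one on multiplication by $P$. So let $I=K+2W(q)$, with $K$ homogeneous quadratic in the momenta. Then $K$ is a Killing tensor, that is, a quadratic form in the Euclidean Killing vectors, and
$$dW=K\,dV. \tag{1}$$
Call $K$ *compatible* if $K\,dV$ is closed. This condition propagates from a ball to the whole space, so the compatible tensors form an $S_N$-module.

**b) The centre of mass.** Suppose this module has a nontrivial isotypic component. Since $\partial/\partial Q$ acts on it nilpotently, it contains a nonzero tensor $K_E+PA$, where $K_E$ and $A$ are a Killing tensor and a Killing vector of $E$. The reflection $Q\to-Q$ shows that both terms are compatible.

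Compatibility of $PA$ means that $AV$ is constant. Translations and rotations of $E$ form inequivalent irreducible modules. So if $A\neq0$, either $V$ is affine, or all its rotational derivatives are constant. Symmetry and single-valuedness then give (a).

We may therefore assume that *$V$ is compatible with a nontrivial irreducible module $\mathcal K$ of Killing tensors on $E$*. From now on $p_i$ stands for $p_i-P/N$, and
$$Y=\sum x_ip_i,\qquad M_{ij}=x_ip_j-x_jp_i,\qquad D=\sum x_i\partial_i .$$
Let $\varepsilon_i$ be the projection of the $i$-th basis vector on $E$, so that $\partial_i$ is the derivative along $\varepsilon_i$. We work near generic points.

**c) Three-cycles.** For a triple $T$ of indices, let $r,\theta$ be polar coordinates in the plane of vectors of $E$ supported on $T$. Put $M_T=\partial_\theta$. The $M_T$ span the rotations of $E$, and those with $i\notin T$ span the rotations fixing $\varepsilon_i$.

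A three-cycle on $T$ shifts $\theta$ by $2\pi/3$. Killing vectors have Fourier weights $0,\pm1$ in $\theta$, so Killing tensors have weights of modulus at most $2$. Hence *a Killing tensor fixed by the three-cycle is invariant under $M_T$*.

Write $M=M_T$ in the next two lemmas.

**Lemma 3.** *Let $K$ be compatible and symmetric under permutations of $T$. Then $KM=\mu M$ for some function $\mu$, and*
$$(K-\mu)\,d(r^2MV)=0 .$$

*Proof.* By c), $K$ does not depend on $\theta$ and contains $p_\theta$ only in a term $\mu p_\theta^2/r^2$. Equation (1) gives $MW=\mu MV$. Differentiating (1) along $M$ shows that $\varphi=MV$ obeys $K\,d\varphi=d(\mu\varphi)$. The $p_\theta^2$ terms of the Killing equation say that $r^{-2}$ obeys the same equation. Taking the quotient of these two solutions gives the claim. ∎

**Lemma 4.** *Let $K\ne0$ be compatible and antisymmetric under permutations of $T$. Then $K=MZ$, where $Z$ is a Killing vector of the orthogonal complement of the plane. Moreover*
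$$MV=(a\theta+b)/|Z|^2$$
*with constants $a,b$. If $Z=\partial_z$, then also $ZV=(a'z+b')/r^2$.*

*Proof.* By c), $K=p_\theta Z$ with $Z$ invariant under rotations and reflections of the plane. Since $K$ and $p_\theta$ are conserved by free motion, so is $Z$. This gives the first claim.

After rescaling $W$, equation (1) says
$$dW=(MW)\,d\theta+(ZW)\,Z^\flat/|Z|^2,\qquad MW=r^2ZV,\qquad ZW=|Z|^2MV .$$
Since $M$ and $Z$ commute, $M^2W/r^2=Z^2W/|Z|^2$. But $W$ does not depend on $r$, so both sides vanish.

Lie differentiation now gives $d(ZW)=(MZW)d\theta$ and $d(MW)=(MZW)Z^\flat/|Z|^2$. Thus $ZW$ depends only on $\theta$, with second derivative $ZM^2W=0$. So $MZW$ is constant, and both formulas follow. ∎

**Lemma 5.** *Let $N\ge4$. Suppose that for all $T$ and all $i\notin T$*
$$(D+2)M_TV=0,\qquad \partial_iM_TV=0. \tag{2}$$
*Then $V$ is radial, that is, a function of $\rho$.*

*Proof.* The function $(D+2)V$ is radial. After subtracting a radial function we may assume $DV=-2V$.

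The derivative $V_i=\partial_iV$ is invariant under the rotations fixing $\varepsilon_i$, so $\nabla V_i=\alpha_i\varepsilon_i+\beta_ix$. Symmetry of the Hessian $\sum\varepsilon_i\otimes\nabla V_i$ gives $\beta_i=A+Bx_i$. The identity $\sum V_i=0$ then gives $\alpha_i=C-NAx_i$. Here $A,B,C$ are functions independent of $i$. By Euler's relation,
$$V_i=\tfrac13A\,(Nx_i^2-X)+\gamma x_i,\qquad \gamma=-\tfrac13(C+BX).$$

Differentiate this along any $v\in E$ orthogonal to $x$, and compare with $\partial_vV_i=\alpha_iv_i$. With $\ell(t)=\frac53NAt+\gamma-C$, we find that the vector $(\ell(x_i)v_i)$ lies in the span of $(1)$, $(x_i)$, $(x_i^2)$.

Choose $u\ne0$ orthogonal to these three vectors. It has at least four nonzero entries. The choice $v_i=\ell(x_i)u_i$ is admissible and gives $\sum\ell(x_i)^2u_i^2=0$. Hence $A=0$ and $\nabla V=\gamma x$. ∎

We now go through the possible Young diagrams of $\mathcal K$.

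**Three or more rows.** For every $T$ the module contains a nonzero tensor antisymmetric in $T$. In particular $N\ge4$. By Lemma 4, $\varphi_T=M_TV$ continues analytically to the complement of the complex hypersurface $r^2|Z|^2=0$.

If $\varphi_T$ is not constant, it is unbounded near some component $S$ of that hypersurface, and $S$ is invariant under $M_T$. For each $l\notin T$, the four triples in $T\cup\{l\}$ satisfy a relation of the form
$$M_{123}-M_{124}+M_{134}-M_{234}=0.$$
So $S$ is also singular for a second of these triples, and is invariant under its rotation. As $l$ varies, these rotations generate $so(E)$. Thus $S$ is a complex sphere $X=\text{const}$. This is impossible, since $r^2$ and $|Z|^2$ each omit some coordinates.

All rotational derivatives of $V$ are therefore constant. Commutators span $so(E)$, so these derivatives vanish and $V$ is radial.

**Two rows.** Let the diagram be $(N-k,k)$. Then $\mathcal K$ contains a nonzero tensor $K$ fixed by $S_k\times S_{N-k}$. Write $E=E_1\oplus E_2\oplus\mathbb R e_s$, where $E_1,E_2$ consist of the vectors supported on the two blocks. By c), the fixed tensors are the $O(E_1)\times O(E_2)$ invariants. In orthonormal coordinates a basis consists of the nonzero tensors among
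$$p_s^2,\quad \sum_{E_j}p_a^2,\quad \sum_{E_j}M_{sa}p_a,\quad \sum_{E_j}M_{sa}^2,\quad \sum_{a<b\in E_j}M_{ab}^2,\quad \sum_{E_1\times E_2}M_{ab}^2 .$$

The fixed space has dimension $2,5,9,10,10,\dots$ for $k=0,1,2,3,4,\dots$. The exceptions are dimension $4$ for $(N,k)=(3,1)$ and $8$ for $(4,2)$. By Young's rule, the multiplicities of $(N-k,k)$ are the successive differences. They are $3,4,1$ for $k=1,2,3$, and zero for $k\ge4$. In the two exceptional cases, deferred to Section 3, they are $2$ and $3$.

Below, $\equiv$ means equality modulo function multiples of the metric $p^2$.

**$k=1$, $N\ge4$.** Here $K=K_1-\frac1N\sum K_i$, where
$$K_i=a\,p_i^2+b\sum_jM_{ij}p_j+c\sum_jM_{ij}^2 . \tag{3}$$
For $T\not\ni1$ this gives
$$K-\mu p^2=(a+cX)p_1^2-(b+2cx_1)p_1Y+\tfrac{2c}{N}Y^2 .$$
If $(b,c)\ne0$, this form in $p_1,Y$ is generically nondegenerate. Lemma 3 then gives (2), and $V$ is radial.

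If $b=c=0$, the Hessian of $V$ commutes with all the forms $p_i^2$. The $\varepsilon_i$ are then pairwise non-orthogonal eigenvectors, so the Hessian is scalar. Thus $V$ is a multiple of $X$ plus an affine function, and by symmetry it is radial.

**$k=2$, $N\ge5$.** Put
$$K_{ij}=a\,p_ip_j+bM_{ij}(p_i-p_j)+c\sum_lM_{il}M_{jl}+eM_{ij}^2,\qquad k_i=\sum_{j\ne i}K_{ij}.$$
The tensor $K=K_{12}-\frac{k_1+k_2}{N-2}+\frac{\sum k_i}{(N-1)(N-2)}$ is of type $(N-2,2)$. With $\sigma=(c-e)/(N-2)$,
$$\begin{aligned}K\equiv{}&a\,p_1p_2+bM_{12}(p_1-p_2)+eM_{12}^2+c\,[Xp_1p_2-(x_1p_2+x_2p_1)Y]\\&+\sum_{i=1,2}\Big[\frac{ap_i^2-bp_iY}{N-2}+\sigma(Xp_i^2-2x_ip_iY)\Big]+\frac{2\sigma}{N-1}Y^2 .\end{aligned}$$
For $T$ avoiding $1$ and $2$, the right side is $K-\mu p^2$. We show that it is a nondegenerate form in $p_1,p_2,Y$ when $(b,c,e)\neq0$.

Set $x_1=x_2=t$, $p_{1,2}=\pi\pm\eta$ and $\lambda=c+2\sigma$. The form becomes
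$$\Big[4et^2-4bt+(2\sigma-c)X-\tfrac{N-4}{N-2}a\Big]\eta^2+\Big(\lambda X+\tfrac{Na}{N-2}\Big)\pi^2-2\Big(\lambda t+\tfrac b{N-2}\Big)\pi Y+\tfrac{2\sigma}{N-1}Y^2 .$$
The first bracket vanishes identically only if $a=b=c=e=0$. So our four tensors are independent and exhaust the multiplicity.

The $(\pi,Y)$ block is generically nondegenerate if $\lambda\ne0$, and also if $c=e=0\neq b$. In the remaining case $\lambda=0\ne\sigma$ we have $e=-N\sigma$. Setting instead $x_2=X=0$, the coefficient of $x_1^4$ in the determinant is $-e\sigma^2\ne0$. Lemmas 3 and 5 now show that $V$ is radial.

If $b=c=e=0$, then $\varepsilon_1-\varepsilon_2$ spans a simple eigenspace of the constant tensor $K$. Every $\varepsilon_i-\varepsilon_j$ is then an eigenvector of the Hessian, which is again scalar.

**$k=3$, $N\ge6$.** The basis tensors of degree at most one in $x$ are already accounted for by $k\le2$. Hence
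$$K=\kappa_1\sum_{a<b\in E_1}M_{ab}^2+\kappa_2\sum_{a<b\in E_2}M_{ab}^2+\kappa_3\sum_{E_1}M_{sa}^2+\kappa_4\sum_{E_2}M_{sa}^2+\kappa_5\sum_{E_1\times E_2}M_{ab}^2 .$$
The diagram $(N-3,3)$ occurs neither in quadratic forms on $E$ nor in functions of ordered pairs of indices. Therefore $\Delta_pK=0$, and $K=0$ at $(x,p)=(\varepsilon_1,\varepsilon_2)$. Explicitly,
$$\kappa_1+\kappa_3+(N-4)\kappa_5=(N-5)\kappa_2+\kappa_4+2\kappa_5=2\kappa_3+(N-4)\kappa_4=N\kappa_1+2(N-3)\kappa_3=0 .$$
We may normalize $\kappa_3=1$. Then $\kappa_1<0\le\kappa_5$.

Take $T=\{1,2,3\}$. At a unit vector of $E_1$, the eigenvalue $\mu$ equals $\kappa_1$ and the others are $0,1,\kappa_5$. So $\mu$ is generically simple. By Lemma 3, $r^2M_TV$ depends only on $\theta$, which implies (2). Thus $V$ is radial.

This proves Theorem 1 for $N\ge5$.

## 3 Three and four particles

**$N=3$.** The module is given by (3) with $c=0$. If $b=0$, the Hessian is scalar as before. Let $b\neq0$, and choose a complex coordinate $\zeta$ with $x_j\propto\operatorname{Re}(e^{-2\pi ij/3}\zeta)$. Compatibility becomes
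$$\mathcal AV=\bar{\mathcal A}V=0,\qquad \mathcal A=(2\zeta\partial+3)\partial-\kappa\bar\partial^2,$$
where $\partial=\partial/\partial\zeta$ and $\kappa$ is a real nonzero multiple of $a/b$.

If $\kappa=0$, then $V$ is a combination of $1$, $\zeta^{-1/2}$, $\bar\zeta^{-1/2}$ and $|\zeta|^{-1}$. Single-valuedness makes it radial.

If $\kappa\ne0$, we use
$$[\mathcal A,\bar{\mathcal A}]=4\kappa(\partial^3-\bar\partial^3),\qquad[\mathcal A,\partial^3-\bar\partial^3]=-6\partial^4 .$$
These show that $V$ is a polynomial. Its top homogeneous part is killed by $(2\zeta\partial+3)\partial$ and by the conjugate operator, so $V$ is constant.

**$N=4$, diagram $(2,2)$.** In the rest of this section $x,y,z$ denote $y_1,y_2,y_3$. The module is spanned by the differences of
$$K_z=\alpha p_z^2+\beta(xp_y-yp_x)^2+2\gamma\,zp_xp_y$$
and its cyclic images $K_x,K_y$. Compatibility says that the three two-forms $d(K_a\,dV)$ coincide. Put $B_z=\gamma z-\beta xy$ and define $B_x,B_y$ cyclically. The $dx\wedge dy$ components give
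$$2(\alpha-\beta z^2)V_{xy}-B_xV_{xz}-B_yV_{yz}=2\gamma V_z, \tag{E$_z$}$$
$$B_z(V_{xx}-V_{yy})+\beta(x^2-y^2)V_{xy}+\tfrac12(B_yV_{yz}-B_xV_{xz})+3\beta(xV_y-yV_x)=0. \tag{F$_z$}$$
The other components give the cyclic images of these equations.

*The case $\gamma=0$.* If $\alpha\ne0$, equations (E) have a generically nonzero determinant. All mixed derivatives then vanish, and symmetry gives (b).

If $\alpha=0$, they say that the three mixed derivatives with respect to $x^2,y^2,z^2$ are equal. Hence $V=U(\rho)+\sum f_a(y_a)$. By (F), the expressions $f_a''+3f_a'/y_a$ all equal one constant. Together with symmetry this gives (c).

It remains to show that $V$ is constant when $\gamma\neq0$. We normalize $\gamma=1$.

*The case $\alpha=\beta=0$.* Here $K_x-K_y=2(xp_y-yp_x)p_z$. The computation in Lemma 4 gives $V_z=(a'z+b')/(x^2+y^2)$, and there are analogous formulas for $V_x$ and $V_y$. Comparing the poles of $\partial_xV_z$ and $\partial_zV_x$, and cyclically, shows that $\nabla V=0$.

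*The case $(\alpha,\beta)\ne0$.* Let $\mathcal R\subset\mathbb C^3$ be the connected open set where the determinant of (E) and at least two of the $B_a$ are nonzero. On $\mathcal R$ the equations express the Hessian as $\lambda\,\mathrm{Id}$ plus terms linear in $\nabla V$. Symmetry of third derivatives then expresses $d\lambda$ linearly in $\lambda$ and $\nabla V$. So $V$ continues along every path in $\mathcal R$.

On the $z$-axis the determinant is $2(4\alpha^2-z^2)(\alpha-\beta z^2)$. A small ball about a generic point of the axis therefore lies in $\mathcal R$, except for the axis itself. The ball minus the axis is simply connected, so by Hartogs' theorem the continuation is holomorphic in the ball.

On the axis, (F$_z$) gives $V_{xx}=V_{yy}$. Thus
$$V=v+\ell_1x+\ell_2y+\tfrac12w(x^2+y^2)+hxy+\dots,$$
with coefficients depending on $z$. Put $k=\alpha\beta$.

For $\ell=\ell_1\pm\ell_2$, equations (E$_{x,y}$) and (F$_{x,y}$) on the axis give
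$$(\pm2\alpha-z)\ell'=2\ell,\qquad(\tfrac12\mp\beta z)\ell'=\pm3\beta\ell .$$
Since $6k-1\mp\beta z\not\equiv0$, we get $\ell_1=\ell_2=0$.

Next, (E$_z$) on the axis and the linear terms of (E$_x$) give
$$v'=(\alpha-\beta z^2)h,\qquad 2w=2\alpha h'-zw'+\beta zh,\qquad 2\alpha w'=zh'+3h. \tag{4}$$
After elimination of $v$ and the undifferentiated $w$, the coefficient of $y$ in (F$_x$) gives
$$z(1-6k-2\beta^2z^2)h'+2\beta z^2w'=(1-6k+14\beta^2z^2)h. \tag{5}$$

We claim that $h=0$. If $\alpha=0$, then $h=Cz^{-3}$ and $w'=C(2\beta^{-1}z^{-5}+4\beta z^{-3})$. The derivative of the middle equation in (4) forces $C=0$.

If $\alpha\ne0$, eliminating $w$ yields
$$z\,[\alpha(1-6k)+\beta(1-2k)z^2]\,h'=[\alpha(1-6k)+\beta(14k-3)z^2]\,h, \tag{6}$$
$$(4\alpha^2-z^2)h''+(2k-7)zh'+(2k-9)h=0. \tag{7}$$
Suppose $h\ne0$. By (7), its only possible finite singularities are $z=\pm2\alpha$. This excludes $k=\frac16$, for which (6) gives $h\propto1/z$.

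For other $k$, equation (6) lets us normalize $h=z+c_3z^3+\dots$. Equations (7) and (6) give respectively
$$6\alpha^2c_3=4-k,\qquad\alpha(1-6k)c_3=\beta(8k-2).$$
Hence $(2k+1)(21k-4)=0$.

If $k=\frac4{21}$, the solution of (6) branches at $z^2=\frac{63}{52}\alpha^2$, which is not allowed.

If $k=-\frac12$, rescale so that $\alpha=\frac12$ and $\beta=-1$. Then $h=z(1-z^2)^{-3}$. Let $b(z)$ and $c(z)$ be the coefficients of $x^2y^2$ and $x^3y$ in $V$. The quadratic terms of (E$_z$) give
$$b=\frac{2h'+zw'}{2(1+2z^2)}=\frac{1+7z^2+z^4}{(1+2z^2)(1-z^2)^4},\qquad c=\frac{2w'+zh'}{3(1+2z^2)}=\frac{3z(1+z^2)}{(1+2z^2)(1-z^2)^4}.$$
The $x^2y$ term of (E$_x$) requires
$$2b'+w'-3zc'-9c-4zb=0.$$
The left side has a double pole at $z^2=-\frac12$, because $2(1+7z^2+z^4)-9z^2(1+z^2)=-\frac94$ there. This contradiction proves the claim.

Now (4) and (5) give $w=v'=0$. So $V$ minus a constant vanishes to order at least three on the axis. By (E$_z$) and (F$_z$), its lowest homogeneous part in $x,y$ is killed by $\partial_x\partial_y$ and by $\partial_x^2-\partial_y^2$. That part is therefore zero, and $V$ is constant. This completes the proof of Theorem 1. ∎

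## 4 Separation of variables

The invariant integral of [2] comes from separating the hyperradius. We can now decide when all the variables separate. For particular Calogero-type potentials this question was studied in [7].

**Corollary 6.** *For $N\ge4$, the Hamilton–Jacobi equation separates in orthogonal coordinates on $\mathbb R^N$ if and only if $V$ is of type* (a), (b) *or* (c).

*Proof.* Orthogonal separation provides a compatible Killing tensor with simple eigenvalues [8]. By observation c), an $S_N$-invariant tensor is $O(E)$-invariant, so it has an eigenvalue of multiplicity at least $N-2\ge2$. Thus Theorem 1 applies.

Conversely, after the centre of mass is removed, (a) and (c) separate in spherical coordinates and (b) in Cartesian ones. ∎

In flat space $\partial_iK^{ij}\partial_j$ commutes with the Laplacian for every Killing tensor [9]. Hence $-\hbar^2\partial_iK^{ij}\partial_j+2W$ commutes with the Schrödinger operator exactly when (1) holds. Theorem 1 thus applies to these quantum integrals as well.

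## 5 $sl(2,\mathbb R)$ symmetry and cubic integrals

Let $m_{ab}=\sum x_i^ap_i^b$, so that $X=m_{20}$ and $Y=m_{11}$. The operators $d_0=p\cdot\partial_x$ and $x\cdot\partial_p$ generate $sl(2,\mathbb R)$, and Killing tensors are its highest-weight vectors.

The $m_{ab}$ with $a+b=j\ge2$ span a multiplet $S^j$ of dimension $j+1$. These multiplets generate all $S_N$-invariant polynomials. A cubic Killing tensor of degree $j\le3$ in $x$ heads a multiplet $S^{3-j}$ in total degree $3+j$.

By the Clebsch–Gordan rule, there is one such multiplet for $j=0$, and one for $j=2$, inside $S^2\otimes S^3$. There is none for $j=1$ or $j=3$. So the invariant cubic Killing tensors on $E$ are
$$K=\alpha\,m_{03}+\beta\,\Theta,\qquad \Theta=Xm_{03}-2Ym_{12}+m_{02}m_{21}.$$

The rational Calogero–Moser potential $V_g=g\sum_{i<j}(q_i-q_j)^{-2}$ has an integral with each such leading part. Indeed, let $L$ be its Lax matrix. The traces $J_{ab}=\operatorname{tr}(\operatorname{diag}(x)^aL^b)$ with $a+b\le3$ obey $\dot J_{ab}=aJ_{a-1,b+1}$ [10], so we may replace $m_{ab}$ by $J_{ab}$ in $K$. This is the known construction of integrals from products of multiplets [11].

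Braden's theorem concerns $\beta=0\ne\alpha$. The remaining case is settled as follows.

**Theorem 7.** *Let $N\ge9$, and let $V$ satisfy* (i)–(iii) *and extend meromorphically to $\mathbb C^N$. Suppose there is an $S_N$-invariant cubic integral, with meromorphic coefficients, that commutes with $P$. If its leading part at $P=0$ depends on the coordinates, then $V=V_g+\mathrm{const}$.*

*Proof.* Normalize $\beta=1$. The odd part of the integral at $P=0$ is $K+B$ with $B=b(x)\cdot p$. Writing $\partial_\xi=\xi\cdot\partial_p$, we have
$$d_0B=\partial_{\nabla V}K,\qquad b\cdot\nabla V=0. \tag{8}$$
Put $R=\alpha+X$. For $\xi$ in the complexification of $E$,
$$\partial_\xi K=\sum\sigma_ip_i^2-4Y\eta(p)+2(\xi\cdot p)\,m_{21}, \tag{9}$$
where
$$\eta(p)=\sum\xi_ix_ip_i,\qquad\sigma_i=3R\xi_i-2(\xi\cdot x)x_i+\sum_j\xi_jx_j^2 .$$
Call $\xi\neq0$ *characteristic* if (9) vanishes on $\Lambda=\{\sum p_i=\xi\cdot p=0\}$.

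*Step 1: poles lie on collision hyperplanes.* Let $x$ have distinct coordinates, with $(X+3\alpha,m_{30})\ne(0,0)$. Suppose $\xi$ is characteristic.

The form $\sum\sigma_ip_i^2$ vanishes on a subspace of codimension at most three in $\mathbb C^N$, so its rank is at most six. Hence $\sigma_i=0$ on a set $J$ of at least three indices. This excludes $\xi\propto x$, since $\xi=x$ gives $\sigma_i=(X+3\alpha)x_i+m_{30}$.

Suppose also $R\ne0$. Then $\xi_i=\lambda x_i+\mu$ on $J$. For $p,p'\in\Lambda$ with $p'$ supported on $J$, polarization gives
$$Y(p')\eta(p)+\eta(p')Y(p)=0.$$

If $\lambda\ne0$, choose $p'$ with $Y(p')=0\ne\eta(p')$. Then $Y=0$ on $\Lambda$, so $\xi\propto x$, which is excluded.

If $\lambda=0$, choose $p'$ with $Y(p')\ne0$. Taking $p=p'$ gives $\mu=0$, and then $\eta=0$ on $\Lambda$. So $\xi_i(x_i-c)$ is independent of $i$ for some $c$, and it vanishes on $J$. Thus $\xi$ has at most one nonzero entry, and $\sum\xi_i=0$ gives $\xi=0$. We conclude that there is no characteristic vector when $R\ne0$.

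The most singular terms of the first equation in (8) show that the normal to any polar hypersurface of $V$ is characteristic. The normal to $R=0$ is $x$, and the set $X+3\alpha=m_{30}=0$ has codimension two. So the only possible poles are the hyperplanes $x_i=x_j$.

*Step 2: the poles are double, with constant coefficient.* Write $x_{1,2}=t\pm y/\sqrt2$ and $p_{1,2}=\pi\pm p_y/\sqrt2$. Then
$$K=K_0+p_y^2K_1+yp_yK_2+O(y^2),$$
where, with all sums evaluated at $y=p_y=0$,
$$K_1=3R\pi-2tY+m_{21},\qquad K_2=-d_0K_1=2tm_{02}-2m_{12}-4\pi Y .$$

Suppose $V=Fy^\nu+\dots$ with $\nu<0$. The $p_y^2$ and $p_y$ terms of the first equation in (8) show that the part of $B$ free of $p_y$ begins with $2y^\nu FK_1$. With $\xi=\nabla F/F$, the remaining terms give
$$\partial_\xi K_0-2(\xi\cdot p)K_1+(\nu+2)K_2=0 .$$
At $\pi=0$ this reads
$$\sum_{i\ge3}\tilde\sigma_ip_i^2=4Y\sum_{i\ge3}\xi_i(x_i-t)p_i\quad\text{whenever }\sum_{i\ge3}p_i=0,$$
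where $\tilde\sigma_i=\sigma_i-2(\nu+2)(x_i-t)$.

The left side has rank at most four, so $\tilde\sigma_i=0$ on a set $J$ of at least three indices. On $J$, the entry $\xi_i$ is affine in $x_i$. Taking $p$ supported on $J$ shows that $\xi_i(x_i-t)$ is constant on $J$. Together these force $\xi_i=0$ on $J$.

Polarization then shows that $\xi_i(x_i-t)$ is constant for all $i\ge3$. Since $\xi_1=\xi_2$ and $\sum\xi_i=0$, we obtain $\xi=0$. Finally, $\tilde\sigma_i=0$ gives $\nu=-2$.

Steps 1 and 2 used only the first, linear, equation in (8). By symmetry, some $g$ removes all the double poles from $V'=V-V_g$. As $V'$ solves the same linear equation, it has no poles and is entire. The corresponding $B'$ is entire too, since $d_0B'$ is.

*Step 3: $V'$ is a polynomial.* The pair $V'(\lambda x)$, $\lambda^{-2}B'(\lambda x)$ solves the linear equation with $\alpha$ replaced by $\epsilon=\alpha/\lambda^2$. By Step 1, at a generic $x_0$ and $\epsilon=0$, the symbol of this system is injective for every complex $\xi\ne0$.

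The system is therefore of finite type [12]. All derivatives of some order $n$ are linear combinations of lower ones, with coefficients holomorphic near $(x,\epsilon)=(x_0,0)$.

For large $|\lambda|$, the $(n-1)$-jet $j$ of the rescaled pair thus obeys $\lambda\,\partial_\lambda j=Aj$ with $A$ bounded. Hence $|V'(\lambda x)|\le C|\lambda|^C$ for all $x$ near $x_0$. An entire function with this property is a polynomial. Then $B'$ is a polynomial as well.

*Step 4: $V'$ is constant.* Otherwise let $V_d$, with $d\ge1$, be its top homogeneous part. Let $\hat B=\hat b\cdot p$ be the part of $B'$ of degree $d+2$ in $x$. The top terms of (8) are
$$d_0\hat B=\partial_{\nabla V_d}\Theta,\qquad\hat b\cdot\nabla V_d=0 .$$
Setting $p=x$ in the first equation gives $\hat b\cdot x=0$. Applying $x\cdot\partial_p$ to it then gives
$$(d+1)\hat B=2\tau(\nabla V_d,p),\qquad\tau=x\cdot\partial_p\Theta=Xm_{12}-2Ym_{21}+m_{02}m_{30}.$$
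So $\tau(\nabla V_d,\nabla V_d)=0$.

The quadratic form $\tau$ has $x$ in its kernel. At $x=(1-N,1,\dots,1)$ it equals $-N(N-1)(N-3)\,p^2$ on $x^\perp$, and is therefore definite there. Near this point the real vector $\nabla V_d$ must be parallel to $x$, so $V_d$ is radial.

It follows that $\hat B=0$, whereas $\partial_{\nabla V_d}\Theta$ is a nonzero multiple of $\tau$. This contradiction completes the proof. ∎

The quadratic classification above is complete. For cubic integrals, we leave open the cases $4\le N\le8$ and the case of non-invariant integrals. For $N=3$ the tensor $\Theta$ vanishes.
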